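\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cov}{\textnormal{cov}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Asymptotics of 3D positive lattice walks]{A short proof of the asymptotics of 3D positive lattice walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of $n$-step excursions in the octant grows like $\rho^n n^{-\lambda}$, where $\lambda$ is determined by the principal Dirichlet eigenvalue of a spherical triangle. This result of Denisov and Wachtel is the main theorem in the study of 3D walks by Bogosel, Perrollaz, Raschel and Trotignon. We give a short proof, for finite step sets of any period. The killed walk is compared with killed Brownian motion up to a crude polynomial error, and these errors are summed over dyadic times. The proof needs no coupling, no prior construction of a discrete harmonic function, and no limit theorem for conditioned walks.
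\end{abstract}

\keywords{Enumerative combinatorics; lattice paths in the octant; asymptotic analysis; heat kernel}

\maketitle

\section{Introduction}

\subsection*{Context}
Let $\cS\subset\Z^3$ be a finite set of steps and let $\N=\{0,1,2,\ldots\}$. For $A,B\in\N^3$, write $o_{A\to B}(n)$ for the number of walks from $A$ to $B$ that take $n$ steps in $\cS$ and stay in $\N^3$. Exact formulas exist for special models, in the quadrant \cite{BMM} and in the octant \cite{BBKM}. For most models, much of what is known comes from asymptotics. In particular, an irrational critical exponent prevents the generating function from being D-finite \cite{BRS}.

\subsection*{Asymptotics of the excursion sequence}
Denisov and Wachtel \cite{DW15} proved that, under natural hypotheses and up to periodicity,
\begin{equation}\label{eq:main}
 o_{A\to B}(n)\sim\varkappa(A,B)\,\rho^n\,n^{-\lambda},\qquad \lambda=1+\sqrt{\lambda_1+\tfrac14}.
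\end{equation}
Here $\rho$ is the minimum of the step polynomial and $\lambda_1$ is the first Dirichlet eigenvalue of a spherical triangle built from $\cS$. This is the main theorem of Bogosel, Perrollaz, Raschel and Trotignon \cite[Thm~3]{BPRT}, and all the exponents in their paper are computed from it. They reduce it to the local limit theorem in cones \cite[Thm~6]{DW15}. Periodic models, and the condition needed for $\varkappa(A,B)>0$, are discussed in \cite{BBM}.

The proof in \cite{DW15} covers unbounded steps and general cones, and has four stages. A positive harmonic function of the killed walk is constructed. A strong coupling with Brownian motion, started once the walk is far from the boundary, gives the tail of the exit time and a conditional central limit theorem. This is upgraded to a local theorem, and time reversal then treats fixed endpoints. Other constructions of the harmonic function are given in \cite{DW19,DW24}. Under a regularity assumption on the cone, Denisov and Zhang \cite{DZ} replace the coupling by a functional central limit theorem, combined with Green function estimates. The recent extension \cite{PPS} to non-lattice walks follows the original plan.

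\subsection*{Contributions of the present work}
We prove \eqref{eq:main} directly. Besides the reflection principle, we quote three classical facts: the local limit theorem for \emph{unconstrained} walks, Hoeffding's inequality, and the series for the Brownian heat kernel of a cone.

{\bf Section \ref{sec:prelim}} states the theorem and these facts.

{\bf Section \ref{sec:comparison}} shows that the kernels of the killed walk and of killed Brownian motion differ by $O(n^{-3/2-1/15})$, uniformly in both endpoints.

{\bf Section \ref{sec:dyadic}} contains the main idea. The error above is much larger than the quantity $n^{-\lambda}$ that we want. However, if we make the comparison afresh between times $n$ and $2n$, it acts only on the mass that survives at time $n$. It is then a \emph{relative} error $O(n^{-1/30})$, which is summable over dyadic times. The theorem follows by dominated convergence.

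{\bf Section \ref{sec:misc}} derives the exponent of Hadamard models and gives two remarks.

Several ingredients have a history. Comparisons of discrete and continuous Dirichlet kernels, far more refined than ours, are due to Varopoulos \cite{V99,V01,V03}, and we claim no novelty for the estimate of Section~\ref{sec:comparison}. Its proof uses the Lindeberg--Trotter replacement method \cite{Tr}. Shifted cones and iteration over time scales appear in the constructions of the harmonic function in \cite{DW15,DW19}, and the use of time reversal comes from \cite{DW15}. The stability of asymptotics under summable perturbations is familiar from Levinson's theorem \cite{Le}. What we have not found in the literature is the dyadic expansion \eqref{eq:duhamel} of the killed kernel, which takes the place of the first three stages above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Period of a model}
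As in \cite{BPRT}, we make two assumptions on $\cS$:
\begin{itemize}
\item[(H)] no closed half-space whose boundary contains $0$ contains $\cS$;
\item[(I)] $\cS$ is irreducible, that is, every point of $\Z^3$ is a sum of steps.
\end{itemize}
The \emph{period} $p$ is the gcd of the lengths of the unconstrained closed walks. Two walks from $0$ to a point $v$ can be closed up by the same return walk, so their lengths have the same residue $r(v)$ modulo $p$. The map $r:\Z^3\to\Z/p\Z$ is a homomorphism, and we denote its kernel by $L$. Clearly $o_{A\to B}(n)=0$ unless $n\equiv r(B-A)$.

\subsection{Formula for the exponent}
Let $\chi(x_1,x_2,x_3)=\sum_{s\in\cS}x_1^{s_1}x_2^{s_2}x_3^{s_3}$.

\begin{Theorem}[\cite{DW15}, {\cite[Thm~3]{BPRT}}]\label{thm:main}
Assume \textnormal{(H)} and \textnormal{(I)}. Then $\chi$ has exactly one critical point in $(0,\infty)^3$, and it attains its minimum $\rho$ there. At this point, form the matrix
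\[
 \cov=\Bigg(\frac{\partial_i\partial_j\chi}{\sqrt{\partial_i^2\chi\cdot\partial_j^2\chi}}\Bigg)_{i,j}
 =\begin{pmatrix}1&a&b\\a&1&c\\b&c&1\end{pmatrix}.
\]
It is positive definite; write $\cov=SS^\intercal$. Let $\lambda_1$ be the smallest Dirichlet eigenvalue of the spherical triangle $T=(S^{-1}\R_+^3)\cap\mathbb S^2$, and put $\lambda=1+\sqrt{\lambda_1+1/4}$. For all $A,B\in\N^3$, the limit
\[
 \varkappa(A,B)=\lim_{\substack{n\to\infty\\ n\equiv r(B-A)}}\rho^{-n}\,n^{\lambda}\,o_{A\to B}(n)
\]
exists and is finite. There is $R=R(\cS)$ such that $\varkappa(A,B)>0$ whenever $A,B\in[R,\infty)^3$.
\end{Theorem}

We make two comments on the statement.
\begin{itemize}
\item In \cite{BPRT} the asymptotics is written along the multiples of $\gcd\{n:o_{A\to B}(n)>0\}$. If $r(B-A)=0$ and $A,B$ are far from the boundary, Theorem~\ref{thm:main} shows that this gcd is $p$ and gives that formulation. Otherwise the residue must be kept. For the simple walk and two neighbours $A,B$, the gcd is $1$ although all even terms vanish.
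\item The proof gives $\varkappa(A,B)>0$ as soon as some walk in $\N^3$ leads from $A$ to $[R,\infty)^3$ and another leads from $[R,\infty)^3$ to $B$. This is a reachability condition of the kind used in \cite{BBM}.
\end{itemize}
Throughout, $C$ and $c_0$ are positive constants that depend only on $\cS$ and may change from line to line.

\subsection{From counting to kernels}
We begin with the usual Cram\'er transform. By (H), the function $\xi\mapsto\sum_{s\in\cS}e^{\langle\xi,s\rangle}$ tends to infinity with $|\xi|$ and has a positive definite Hessian. It therefore has a unique critical point $\xi_0$, which is its minimum. The random step $X$ with law $\mathbb P(X=s)=\rho^{-1}e^{\langle\xi_0,s\rangle}$ is centered. Its covariance is $\rho^{-1}$ times the Hessian at $\xi_0$. Since the gradient vanishes there, this covariance equals $D\,\cov\,D$ for a positive diagonal matrix $D$. This proves the assertions on $\chi$ and $\cov$.

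Let $M=S^{-1}D^{-1}$ and let $(W_n)$ be the random walk with steps distributed as $MX$. Its steps are bounded and centered, with identity covariance. The map $M$ sends $\R_+^3$ onto the closure of the cone
\[
 K=\{z\in\R^3:\ell_1(z),\ell_2(z),\ell_3(z)>0\},\qquad \ell_i(z)=(Sz)_i.
\]
The rows of $S$ are unit vectors, so the $\ell_i$ are the signed distances to the planes of the three faces. All walks of length $n$ from $A$ to $B$ have the same probability, whence
\begin{equation}\label{eq:tilt}
\begin{gathered}
 o_{A\to B}(n)=\rho^n e^{\langle\xi_0,A-B\rangle}\,q_n(MA,MB),\\
 \text{where}\quad q_n(x,y)=\mathbb P_x(W_n=y,\ W_0,\ldots,W_n\in\overline K).
\end{gathered}
\end{equation}

To compare the walk with Brownian motion, we spread its mass over cells. Let $\Lambda$ be the image under $M$ of one of the $p$ cosets of $L$. Let $\Pi\ni0$ be a half-open fundamental parallelepiped of $ML$, of volume $|\Pi|$. For $z\in\R^3$, let $[z]$ be the point of $\Lambda$ such that $z\in[z]+\Pi$. For $z,w\in\R^3$ and $n$ \emph{a positive multiple of $p$}, as all indices of $P$ and $Q$ will be, put
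\[
 P_n(z,w)=\frac{\mathbb P_{[z]}(W_n=[w])}{|\Pi|},\qquad Q_n(z,w)=\frac{q_n([z],[w])}{|\Pi|}.
\]
Their Brownian counterparts are
\[
 G_t(z,w)=(2\pi t)^{-3/2}e^{-|z-w|^2/2t}
\]
and the transition density $H_t(z,w)$ of Brownian motion killed on leaving $K$, extended by $0$ outside $K\times K$. We compose kernels, and let them act on functions, by
\[
 FF'(z,w)=\int F(z,v)F'(v,w)\,dv,\qquad fF(w)=\int f(z)F(z,w)\,dz.
\]
Then $Q_nQ_m=Q_{n+m}$ and $H_sH_t=H_{s+t}$; by convention $H_0$ is the identity. Moreover $Q_n\leq P_n$ and $H_t\leq G_t$. All four kernels are \emph{doubly substochastic}: they are non-negative, with integral at most $1$ in each variable.

The walk $(W_{pk})_{k\geq0}$ is irreducible and aperiodic on $\Lambda$. The classical local limit theorem with remainder \cite[Sec.~2.3]{LL} says that $|P_n-G_n|\leq Cn^{-2}$ on $\Lambda\times\Lambda$. Since $|\nabla G_n|\leq Cn^{-2}$, we get
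\begin{equation}\label{eq:llt}
 |P_n-G_n|\leq Cn^{-2}\quad\text{on }\R^3\times\R^3.
\end{equation}
Hoeffding's maximal inequality \cite{Ho}, applied to each coordinate, gives
\begin{equation}\label{eq:hoeffding}
 \mathbb P\Big(\max_{k\leq n}|W_k-W_0|\geq h\Big)\leq6e^{-c_0h^2/n}.
\end{equation}

\subsection{The heat kernel of the cone}
Let $\lambda_1<\lambda_2\leq\cdots$ be the Dirichlet eigenvalues of $T$, with orthonormal eigenfunctions $\varphi_j$ and $\varphi_1>0$. Put $\alpha_j=\sqrt{\lambda_j+1/4}$. Separation of variables \cite[Lem.~1]{BS} gives, for $z,w\in K$,
\begin{equation}\label{eq:series}
 H_t(z,w)=\frac{e^{-(|z|^2+|w|^2)/2t}}{t\sqrt{|z||w|}}\sum_{j\geq1}I_{\alpha_j}\Big(\frac{|z||w|}{t}\Big)\varphi_j\Big(\frac z{|z|}\Big)\varphi_j\Big(\frac w{|w|}\Big),
\end{equation}
where $I_\alpha(s)=\sum_{k\geq0}\frac{(s/2)^{\alpha+2k}}{k!\,\Gamma(\alpha+k+1)}$. Set
\[
 \nu=\alpha_1-\tfrac12=\lambda-\tfrac32>0,\qquad \gamma=\frac{2^{-\alpha_1}}{\Gamma(\alpha_1+1)}.
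\]
Define $u(z)=|z|^\nu\varphi_1(z/|z|)$ on $K$ and $u=0$ elsewhere. The next lemma is well known.

\begin{Lemma}\label{lem:heat}
For $z,w\in\R^3$ and $t>0$,
\begin{itemize}
\item[(i)] $H_t(z,w)\leq C(|z||w|/t)^\nu G_t(z,w)\leq C|z|^\nu|w|^\nu t^{-\lambda}$;
\item[(ii)] $t^\lambda H_t(z,w)\to\gamma\,u(z)u(w)$ as $t\to\infty$;
\item[(iii)] $u(z)\leq C|z|^\nu$ and $\int H_t(z,w)u(w)\,dw=u(z)$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume $z,w\in K$. Let $s=|z||w|/t$. If $s\geq1$, then (i) follows from $H_t\leq G_t$. Suppose $s\leq1$, so that $I_\alpha(s)\leq s^\alpha I_\alpha(1)$. For a unit vector $\theta\in K$, formula \eqref{eq:series} gives
\[
 \sum_jI_{\alpha_j}(1)\varphi_j(\theta)^2=e\,H_1(\theta,\theta)\leq e\,(2\pi)^{-3/2}\leq1.
\]
By Cauchy--Schwarz, the terms $j\geq J$ of the series in \eqref{eq:series} thus contribute at most $s^{\alpha_J}$ in absolute value. Taking $J=1$ and using $|z-w|^2\leq|z|^2+|w|^2+2t$ gives (i). Taking $J=2$ and using $I_{\alpha_1}(s)\sim\gamma s^{\alpha_1}$ as $s\to0$ gives (ii).

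The bound on $u$ follows from (i) and (ii) with $z=w$. Finally, multiply the identity $H_{t+t'}=H_tH_{t'}$ by $(t')^\lambda$ and let $t'\to\infty$. By (i), dominated convergence applies and gives the rest of (iii).
\end{proof}

\section{Comparison with the heat kernel}\label{sec:comparison}

Set $\delta=1/30$. Any positive exponent would do in what follows.

\begin{Proposition}\label{prop:comparison}
We have $|Q_n-H_n|\leq Cn^{-3/2-2\delta}$ on $\R^3\times\R^3$.
\end{Proposition}

The idea is that over a short time the walk is trapped between Brownian motions killed in a slightly smaller and a slightly larger cone. For $h\in\R$, let $H^h_t$ be the Brownian kernel killed on leaving $K^h=\{\ell_1,\ell_2,\ell_3>h\}$. Thus $H_t^h(z,w)$ is $G_t(z,w)$ times the probability that the Brownian bridge from $z$ to $w$ stays in $K^h$.

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
$\bullet$ \emph{Moving the faces.} By the reflection principle, the paths from $z$ to $w$ that meet $\{\ell_i\leq h\}$ have density
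\[
 J^{i,h}_t(z,w)=G_t(z,w)\exp\big(-2(\ell_i(z)-h)_+(\ell_i(w)-h)_+/t\big).
\]
This is continuous in $h$, and constant for $h\geq\min(\ell_i(z),\ell_i(w))$. For smaller $h$ it equals $G_t(z,w^*)$, where $w^*$ is the mirror image of $w$ in the plane $\{\ell_i=h\}$. As $|\nabla G_t|\leq Ct^{-2}$, it is $Ct^{-2}$-Lipschitz in $h$. Union bounds over the three faces give, for $h>0$,
\begin{equation}\label{eq:faces}
 G_t-H_t^{-h}\leq\sum_iJ_t^{i,-h},\qquad
 H_t^{-h}-H_t^{h}\leq\sum_i\big(J_t^{i,h}-J_t^{i,-h}\big)\leq Cht^{-2}.
\end{equation}

$\bullet$ \emph{One block.} The kernels being bounded, we may assume that $n$ is large. Write $n$ as a sum of $N=\lfloor n^{1/7}\rfloor$ multiples of $p$, each within $p$ of $n/N$. Put $h=n^{3/7}\log n$, which exceeds twice the diameter of $\Pi$. Let $m$ be one of the $N$ summands. It is of order $n^{6/7}$, so $h^2/m\geq c_0\log^2n$. We claim that
\begin{equation}\label{eq:block}
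 H_m^h\leq Q_m+Cm^{-2},\qquad Q_m\leq H_m^{-h}+Cm^{-2}.
\end{equation}
For the first inequality we may assume $z\in K^h$. A walk from $[z]$ must then travel a distance $h/2$ to leave $\overline K$. By \eqref{eq:llt} and \eqref{eq:hoeffding}, at $(z,w)$ we have
\[
 H_m^h\leq G_m\leq P_m+Cm^{-2}\leq Q_m+Cm^{-2}.
\]
For the second we may assume $[z],[w]\in\overline K$, so that $\ell_i(z),\ell_i(w)\geq-h/2$ and $J_m^{i,-h}(z,w)\leq e^{-h^2/2m}$. By \eqref{eq:llt} and \eqref{eq:faces}, at $(z,w)$ we have
\[
 Q_m\leq P_m\leq G_m+Cm^{-2}\leq H_m^{-h}+Cm^{-2}.
\]

$\bullet$ \emph{Composing the blocks.} If doubly substochastic kernels satisfy $F_1\leq F_1'+\varepsilon_1$ and $F_2\leq F_2'+\varepsilon_2$, then
\[
 F_1F_2\leq F_1'F_2+\varepsilon_1\leq F_1'F_2'+\varepsilon_1+\varepsilon_2.
\]
So the $N$ errors in \eqref{eq:block} add up, and
\[
 H_n^h-Cn^{-11/7}\leq Q_n\leq H_n^{-h}+Cn^{-11/7}.
\]
We also have $H_n^h\leq H_n\leq H_n^{-h}$, and the two outer kernels differ by at most $Cn^{-11/7}\log n$, by \eqref{eq:faces}. Since $\frac{11}7=\frac32+\frac1{14}>\frac32+2\delta$, the proof is complete.
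\end{proof}

\section{Summing the errors over dyadic times}\label{sec:dyadic}

\subsection{Weighted norms}
For $t\geq0$ and a function $f$ on $\R^3$, put
\[
 \|f\|_t=\int|f(z)|\,(\sqrt t+|z|)^\nu\,dz.
\]
The weight grows with $t$ just fast enough to compensate for the mass lost by killed Brownian motion.

\begin{Lemma}\label{lem:norms}
For $s,t\geq0$ and $n$ a positive multiple of $p$,
\[
 \|fH_t\|_{s+t}\leq C\|f\|_s,\qquad \|f(Q_n-H_n)\|_{2n}\leq Cn^{-\delta}\|f\|_n.
\]
\end{Lemma}

\begin{proof}
For the first bound, we may take $t>0$. We have
\[
 \int H_t(z,w)(\sqrt t+|w|)^\nu\,dw\leq C|z|^\nu.
\]
Indeed, by scaling we may take $t=1$, and then use $H_1\leq G_1$ if $|z|\geq1$ and Lemma~\ref{lem:heat}(i) if $|z|\leq1$. The first bound follows, because $(\sqrt{s+t}+|w|)^\nu\leq Cs^{\nu/2}+C(\sqrt t+|w|)^\nu$ and $H_t$ is substochastic.

For the second, fix $z$ and put $\Delta(w)=|Q_n-H_n|(z,w)$ and $\omega(w)=1+|w-z|/\sqrt n$. By \eqref{eq:hoeffding},
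\begin{equation}\label{eq:moments}
 \int(P_n+G_n)(z,w)\,\omega(w)^{2\nu+4}\,dw\leq C.
\end{equation}
Since $\Delta\leq(P_n+G_n)(z,\cdot)$ and $\int\omega^{-4}=Cn^{3/2}$, Cauchy--Schwarz and Proposition~\ref{prop:comparison} give
\[
 \Big(\int\Delta\,\omega^\nu\Big)^2\leq\int\Delta\,\omega^{2\nu+4}\cdot\int\Delta\,\omega^{-4}\leq Cn^{-2\delta}.
\]
As $\sqrt{2n}+|w|\leq\sqrt2\,(\sqrt n+|z|)\,\omega(w)$, we obtain
\begin{equation}\label{eq:row}
 \int|Q_n-H_n|(z,w)\,(\sqrt{2n}+|w|)^\nu\,dw\leq Cn^{-\delta}(\sqrt n+|z|)^\nu.
\end{equation}
It remains to integrate against $|f(z)|$.
\end{proof}

\subsection{The dyadic expansion}
Fix $x\in\Lambda$ and a positive multiple $n_0$ of $p$. For $k\geq0$, let
\[
 n_k=2^kn_0,\qquad f_k=Q_{n_k}(x,\cdot),\qquad g_0=f_0,\qquad g_{k+1}=f_k(Q_{n_k}-H_{n_k}).
\]
Thus $g_{k+1}$ is the error made by running Brownian motion instead of the walk from time $n_k$ to time $n_{k+1}$. From $f_{k+1}=f_kQ_{n_k}=f_kH_{n_k}+g_{k+1}$ we get, by induction,
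\begin{equation}\label{eq:duhamel}
 f_k=\sum_{j=0}^kg_jH_{n_k-n_j}.
\end{equation}

\begin{Proposition}\label{prop:sum}
We have $\sum_j\|g_j\|_{n_j}<\infty$ and $\sup_k\|f_k\|_{n_k}<\infty$. The number $V(x)=\sum_j\int g_ju$ satisfies
\begin{equation}\label{eq:V}
 |V(x)-u(x)|\leq Cn_0^{-\delta}(\sqrt{n_0}+|x|)^\nu,
\end{equation}
with $C$ independent of $x$ and $n_0$.
\end{Proposition}

\begin{proof}
Let $\sigma_k=\sum_{j\leq k}\|g_j\|_{n_j}$. By \eqref{eq:moments}, $\sigma_0\leq C(\sqrt{n_0}+|x|)^\nu$. By \eqref{eq:duhamel} and the two bounds of Lemma~\ref{lem:norms},
\[
 \|f_k\|_{n_k}\leq C\sigma_k,\qquad \sigma_{k+1}\leq(1+Cn_k^{-\delta})\,\sigma_k.
\]
Since $\sum_kn_k^{-\delta}\leq Cn_0^{-\delta}$, it follows that $\sigma_\infty\leq(1+Cn_0^{-\delta})\sigma_0$. This proves the first two claims.

By Lemma~\ref{lem:heat}(iii), the terms $j\geq1$ of $V(x)$ contribute at most $C(\sigma_\infty-\sigma_0)\leq Cn_0^{-\delta}\sigma_0$ in absolute value, and
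\[
 \int g_0u-u(x)=\int(Q_{n_0}-H_{n_0})(x,w)\,u(w)\,dw.
\]
The last integral is bounded by means of \eqref{eq:row}, and \eqref{eq:V} follows.
\end{proof}

The transpose of $Q_n$ is the kernel of the walk with steps $-MX$, and $H_t$ is symmetric. For $y\in\Lambda$, the same construction therefore gives $f_k^*=Q_{n_k}(\cdot,y)$, functions $g_j^*$ and a number $V^*(y)$, for which \eqref{eq:duhamel} and Proposition~\ref{prop:sum} hold.

\subsection{Proof of Theorem \ref{thm:main}}\mbox{}

$\bullet$ \emph{Existence of the limit when $r(B-A)=0$.} Take $\Lambda=M(A+L)$, $x=MA$ and $y=MB$, and fix $n_0$. For a large multiple $n$ of $p$, choose $k$ with $3n_k\leq n<6n_k$ and put $m=n-2n_k\geq n/3$. Then
\[
 Q_n(x,y)=\iint f_k(z)\,Q_m(z,w)\,f_k^*(w)\,dz\,dw.
\]
By Proposition~\ref{prop:sum}, $\int f_k\leq n_k^{-\nu/2}\|f_k\|_{n_k}=O(n^{-\nu/2})$, and likewise for $f_k^*$. By Proposition~\ref{prop:comparison}, replacing $Q_m$ by $H_m$ thus costs $O(n^{-\nu-3/2-2\delta})=o(n^{-\lambda})$. Inserting \eqref{eq:duhamel} on both sides of $H_m$ gives
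\[
 n^\lambda Q_n(x,y)=\sum_{i,j\leq k}\iint g_i(z)\;n^\lambda H_{n-n_i-n_j}(z,w)\;g_j^*(w)\,dz\,dw+o(1).
\]
Here $n-n_i-n_j\geq n/3$. By Lemma~\ref{lem:heat}, the middle factor is at most $C|z|^\nu|w|^\nu$, and it tends to $\gamma u(z)u(w)$ for fixed $i,j,z,w$. By Proposition~\ref{prop:sum}, $\sum_i|g_i(z)||z|^\nu$ and $\sum_j|g_j^*(w)||w|^\nu$ are integrable. Dominated convergence and \eqref{eq:tilt} show that the limit exists, with
\begin{equation}\label{eq:kappa}
 \varkappa(A,B)=\gamma\,|\Pi|\,e^{\langle\xi_0,A-B\rangle}\,V(MA)\,V^*(MB).
\end{equation}

$\bullet$ \emph{The other residues.} Let $r\in\{1,\ldots,p-1\}$ represent $r(B-A)$. Then
\[
 o_{A\to B}(n)=\sum_{B'}o_{A\to B'}(n-r)\,o_{B'\to B}(r).
\]
The sum runs over the finitely many $B'$ with $o_{B'\to B}(r)>0$. They all satisfy $r(B'-A)=0$, so the previous case applies to each term.

$\bullet$ \emph{Positivity.} By (I), we can fix six walks from $0$ to its six nearest neighbours in $\Z^3$. Let $R$ bound the absolute values of all coordinates along these walks. Any two lattice points of $[R,\infty)^3$ are joined by a nearest-neighbour path in that set, hence by a walk in $\N^3$ with steps in $\cS$.

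Let $E=(kp,kp,kp)\in L$, and apply \eqref{eq:V} with $x=ME$ and $n_0=pk^2$. Here $u(x)$ is a positive constant times $k^\nu$, while the error is $O(k^{\nu-2\delta})$. For $k$ large, $V(x)$ and $V^*(x)$ are therefore positive and $E\in[R,\infty)^3$. By \eqref{eq:kappa}, $\varkappa(E,E)>0$.

Now let $A,B\in[R,\infty)^3$, or more generally let them satisfy the reachability condition stated after the theorem. There are walks in $\N^3$ from $A$ to $E$ and from $E$ to $B$, of total length $n'\equiv r(B-A)$. Then $o_{A\to B}(n)\geq o_{E\to E}(n-n')$, so $\varkappa(A,B)\geq\rho^{-n'}\varkappa(E,E)>0$. \qed

\section{Miscellaneous}\label{sec:misc}

\subsection{Hadamard models}
We recall how the explicit exponents of \cite[Sec.~3 and 4]{BPRT} follow from Theorem~\ref{thm:main}. The rows of $S$ are the inner unit normals of $K$, and their Gram matrix is $\cov$. Hence the angles of $T$ are $\arccos(-a)$, $\arccos(-b)$ and $\arccos(-c)$.

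A model is \emph{Hadamard} \cite{BBKM} if the variables split into two non-empty groups so that $\chi=\chi_1+\chi_2\chi_3$. Here $\chi_1,\chi_2$ involve only the first group, $\chi_3$ involves only the second, and all three have non-negative coefficients.

\begin{Corollary}[\cite{BPRT}]
Assume \textnormal{(H)} and \textnormal{(I)}. If two of $a,b,c$ vanish, which is the case for Hadamard models, then the angles of $T$ are $\frac\pi2,\frac\pi2,\beta$ for some $\beta$, and $\lambda=\frac\pi\beta+\frac52$.
\end{Corollary}

\begin{proof}
For a Hadamard model, $\chi_2\nabla\chi_3=0$ at the critical point, and $\chi_2>0$ by (H). The mixed derivatives of $\chi$ between the two groups therefore vanish, and so do two of $a,b,c$.

When two of $a,b,c$ vanish, $K$ is isometric to the product of a half-line and a wedge of opening $\beta$. The function $z_1\operatorname{Im}\,(z_2+iz_3)^{\pi/\beta}$ is positive and harmonic on this product, vanishes on its boundary, and is homogeneous of degree $1+\pi/\beta$. Its restriction to the sphere is a positive Dirichlet eigenfunction, hence the first one. Thus $\nu=1+\pi/\beta$, and $\lambda=\nu+\frac32$.
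\end{proof}

If $\pi/\beta$ is irrational and $\varkappa(A,B)>0$, then $\lambda$ is irrational, and $\sum_no_{A\to B}(n)t^n$ is not D-finite by \cite[Thm~3]{BRS}.

\subsection{The discrete harmonic function}
By \eqref{eq:duhamel} and Lemma~\ref{lem:heat}(iii), $V(x)=\lim_k\int f_ku$. Up to averaging $u$ over cells, this is the limit that defines the harmonic function in \cite{DW15,DW19}, taken along dyadic times. Here it is a by-product of the proof, which never uses its harmonicity.

\subsection{Weights and other dimensions}
Positive weights on the steps change only the law of $X$. In $\N^d$ with $d\geq2$, the same argument applies with $N=\lfloor n^{1/(d+4)}\rfloor$ blocks, $h=\sqrt{n/N}\log n$, any positive $\delta<1/(4d+16)$, and $\omega^{-d-1}$ in place of $\omega^{-4}$. It gives $\lambda=1+\sqrt{\lambda_1+(d/2-1)^2}$. We have used the boundedness of the steps and the flatness of the faces, so the argument does not reach the unbounded steps and curved cones of \cite{DW15,DW19,DW24}.

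\end{document}
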